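\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ze}{z_{\mathrm{e}}}
\newcommand{\zo}{z_{\mathrm{end}}}
\newcommand{\AR}{\mathsf{AR}}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\lnd}{\mathsf{land}}

\title{Approximation Ratio and Edit Sensitivity of Greedy LZ-End}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The LZ-End parsing [Kreft and Navarro, 2013] is computed greedily, although a greedy parsing need not be a smallest one.
Whether it is within a constant factor of the optimum has been open; the known bounds on the ratio are $2$ and $O(\log^2 n/\log\log n)$.
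We show that the ratio is $(\log\log n)^{\Theta(1)}$: it is $\Omega(\log\log n)$ on a ternary alphabet and $O((\log\log n)^3)$ on every alphabet.
It follows that one edit enlarges the greedy parsing by a factor of $O((\log\log n)^3)$.
The lower bound encodes sets as products of Lyndon words that arise from the Fibonacci word.
\end{abstract}

\section{Introduction}
Dictionary compressors represent a repetitive text by references between its repeated parts, and their output sizes serve as measures of repetitiveness (see~\cite{Navarro21}).
\emph{LZ-End}~\cite{KN13} is the variant of LZ77 in which the source of a phrase must end at a phrase boundary.
It can be computed in linear time~\cite{KK17}, and it supports random access in polylogarithmic time within space linear in the number of phrases~\cite{KS22}.

For LZ77, always taking the longest phrase is optimal.
For LZ-End it is not, because a long phrase may skip a boundary that would be useful later.
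Let $\ze$ and $\zo$ be the sizes of the greedy parsing and of a smallest LZ-End parsing.
Bannai et al.~\cite{Bannai23} proved that computing $\zo$ is NP-hard, and gave strings on which $\ze/\zo$ tends to $2$.
They left open whether the ratio is bounded by a constant.
To our knowledge, the only upper bounds come from comparisons with LZ77:
for texts of length $n$, they are $O(\log^2 n)$ by Kempa and Saha~\cite{KS22} and $O(\log^2 n/\log\log n)$ by Gawrychowski et al.~\cite{GKM23}.
The \emph{sensitivity} of $\ze$, the largest factor by which one edit can increase it, is in the same state.
Akagi et al.~\cite{Akagi23} gave the lower bound $2$, and the upper bounds again come from those comparisons.

This paper has two main results.
First, $\ze \in O(\zo(\log\log n)^3)$ for every text, which improves the known approximation guarantee exponentially.
The same factor then bounds the sensitivity of $\ze$, and the ratio of $\ze$ to the size of a smallest grammar.
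Second, there are ternary texts with $\ze/\zo \in \Omega(\log\log n)$.
Hence greedy LZ-End is not a constant-factor approximation, and its ratio is polynomial in $\log\log n$.
We do not determine the exponent, which lies between $1$ and $3$, and we do not improve the lower bound on the sensitivity.

Our starting point is the analysis of lex-parse by Nakashima et al.~\cite{Nakashima24}.
They found that a truncated Fibonacci word ends with a chain $\phi^i(a)\cdots\phi^0(a)$ of Lyndon words, one for each length scale, and that the suffixes starting at these words (the \emph{significant suffixes}) dictate the references of a greedy parser.
We keep an arbitrary subset of the chain, so that every scale stores one bit.
Significant suffixes then force the greedy algorithm to behave like LZ-End on bit strings of length $\Theta(\log n)$, whereas other parsings have a shortcut.
A logarithmic loss on the bit strings becomes a loss of $\log\log n$ on the text.
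The upper bound is also organized by the $\log n$ scales, and it passes to the sensitivity by the sandwich argument used in~\cite{Akagi23,Nakashima24}.

\vspace*{0.25cm}

\noindent{\bf Related work.}
Bille et al.~\cite{Bille26} recently showed that $\zo$ can exceed the LZ77 size by a factor of $\Omega(\log n)$.
Their bound applies to all LZ-End parsings, so it does not separate $\ze$ from $\zo$.
Our Lemma~\ref{lem:charge} applies their charging argument, which is related to Wilber's bound~\cite{Wilber89}, to scales in place of positions.
Shibata and Fujie~\cite{SF26} used bit reversal to show that deleting a prefix can enlarge LZ77 by a factor of $\Omega(\log n)$.
Our text also has a helpful prefix, but the greedy algorithm fails to profit from it.
Fujie et al.~\cite{Fujie25} studied the sensitivity of $\zo$.
Lemma~\ref{lem:token} is a form of the argument of Kempa and Saha~\cite{KS22}, and Lemma~\ref{lem:stab} is a simple version, for forests, of the stabbing of interval chains by Alon et al.~\cite{Alon08}.

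\section{Preliminaries}

\subsection*{Strings}
Let $T=T[1]\cdots T[n]$ be a string.
A \emph{position} $x\in[0..n]$ is the gap after the first $x$ letters, and $T(x..y]=T[x+1]\cdots T[y]$.
For $i\le 0$, we let $T[i]$ be a dummy letter that does not occur in $T$.
A \emph{border} of a string is a non-empty proper suffix that is also a prefix.
Logarithms are binary, and $n$ is assumed to be sufficiently large.

\subsection*{LZ-End parsings}
An \emph{LZ-End parsing} of $T$ is given by \emph{boundaries} $0=e_0<\dots<e_k=n$ such that every \emph{phrase} $T(e_{i-1}..e_i]$ of length at least two has an occurrence, its \emph{source}, that ends at some $e_j$ with $j<i$.
The first occurrence of a letter is always a phrase, so this agrees with the definition in~\cite{Bannai23,Bille26}.
We also write $(e_{i-1},e_i]$ for the phrase.
The smallest possible $k$ is $\zo(T)$.
The \emph{greedy} parsing takes the longest admissible phrase at each step from left to right, and has $\ze(T)$ phrases.
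Every greedy phrase $(u,v]$ has the following properties.
\begin{enumerate}
\item[(G1)] If $T(u..y]$ has an occurrence ending at a greedy boundary $w\le u$, then $y\le v$.
\item[(G2)] $T(u..v-1]$ has an occurrence ending at or before $u$.
\end{enumerate}
The original definition~\cite{KN13} appends one explicit letter to each copy.
Its greedy parsing also satisfies (G1) and (G2), which are all that Section~\ref{sec:upper} uses.
Separating the explicit letters at most doubles the size of a parsing.
Our upper bounds therefore hold under both definitions.

\subsection*{Lyndon words and the Fibonacci word}
A \emph{Lyndon word} is a string that is lexicographically smaller than all its non-empty proper suffixes.
It has no border.
Let $a\prec b$, and let $\phi$ be the morphism with $\phi(a)=aab$ and $\phi(b)=ab$.
Put $B_j=\phi^j(a)$ and $C_j=\phi^j(b)$.
The words $C_1,C_2,\ldots$ are the Lyndon factors of the infinite Fibonacci word~\cite{Melancon00}.
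The morphism $\phi$ maps Lyndon words to Lyndon words (see~\cite{Nakashima24}), so every $B_j$ is a Lyndon word.
We call $B_j$ a \emph{block}.

We have $B_{j+1}=B_jB_jC_j$, and $C_j$ is a suffix of $B_j$ for $j\ge1$.
In particular, $\sum_{i<j}|B_i|<|B_j|\le 3^j$, and all blocks are prefixes of one infinite word $X$.
For a finite set $S$ of indices, let $P(S)$ be the product of the blocks $B_j$, $j\in S$, in decreasing order of $j$.
The next lemma extends the description of significant suffixes in~\cite{Nakashima24} to arbitrary sets.

\begin{lemma}\label{lem:signif}
The following properties hold.
\begin{enumerate}
\item If all elements of $S$ are smaller than $j$, then $P(S)$ is a proper prefix of $B_j$.
\item If a non-empty prefix $Y$ of $X$ is a suffix of $B_{j_1}\cdots B_{j_r}$, then $Y=B_{j_i}\cdots B_{j_r}$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first property is clear for $S=\emptyset$.
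Otherwise let $i=\max S$.
By induction, $P(S)$ is a prefix of $B_iB_i$, which is a proper prefix of $B_j$.
If the second property fails, then $Y$ begins with a non-empty proper suffix of a block.
This suffix is a prefix of $X$, and so it is a border of that block, a contradiction.
\end{proof}

\subsection*{Approximation ratio and sensitivity}
We study
\[
\AR(n)=\max_{|T|=n}\frac{\ze(T)}{\zo(T)}
\qquad\text{and}\qquad
\MS(n)=\max_{|T|=n}\max_{T'}\frac{\ze(T')}{\ze(T)},
\]
where $T'$ is obtained from $T$ by one substitution, insertion, or deletion.

\section{Upper bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
$\AR(n)\in O((\log\log n)^3)$.
\end{theorem}

We first record two consequences.
Let $g(T)$ be the size of a smallest grammar that generates only $T$.

\begin{corollary}
$\ze(T)\in O(g(T)(\log\log n)^3)$ and $\MS(n)\in O((\log\log n)^3)$.
\end{corollary}
\begin{proof}
The first claim follows from $\zo(T)\le g(T)$ (see~\cite{Bille26}).
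Since $\zo(T)\le\ze(T)$, the second follows once we show $\zo(T')\in O(\zo(T))$ (cf.~\cite{Fujie25}).

A parsing with $k$ phrases can be refined into one with at most $2k$ phrases that has a prescribed boundary $x$.
Indeed, let $x$ be inside a phrase $(s,e]$.
The part $T(x..e]$ is a suffix of the old source.
To parse $T(s..x]$, consider its occurrence in that source.
If some letter of this occurrence ends a phrase, we output the prefix up to the last such letter.
Any remainder lies inside one earlier phrase and avoids its last letter, so we can pass to the source of that phrase and repeat.
There are at most $k$ rounds.

Write $T=UcV$ and $T'=Uc'V$ with $|c|,|c'|\le1$.
Refine an optimal parsing of $T$ at both ends of $c$, and replace $c$ by $c'$.
Split every phrase in $V$ into the parts copied from $U$, from $c$, and from $V$.
Each non-empty part is a single letter or has a source ending at a boundary.
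Thus $\zo(T')\le 12\zo(T)+1$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:upper}.
We fix an optimal parsing with $k$ phrases, together with their sources.
Every position $x<n$ belongs to a unique optimal phrase $(s,e]$, in the sense that $s\le x<e$.
The \emph{level} of $x$ is $\lfloor\log(e-x)\rfloor$.
We first bound how often the level changes along the greedy parsing, and then count the phrases that do not change it.

Let $L=\lfloor\log\log n\rfloor+1$, so that all levels lie in $[0,2^L)$.
A \emph{range} is a dyadic subinterval $I=[i_0,i_2)$ of $[0,2^L)$ of length at least two.
Its midpoint is denoted by $i_1$.
For $\ell\ge1$, let $\omega_I(\ell)=\min\{1,\ell/2^{i_0}\}$ if $\ell\le 2^{i_2+4}$, and $\omega_I(\ell)=0$ otherwise.
Among the ranges of one length, $O(1)$ satisfy $i_0\le\log\ell\le i_2+4$, and those with $i_0>\log\ell$ contribute a geometric series.
Hence
\begin{equation}\label{eq:omega}
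\sum_I\omega_I(\ell)\in O(L)\qquad\text{for every }\ell\ge1.
\end{equation}

\subsection*{Tokens}
A \emph{token} is a pair $(A,B)$ of strings, and a \emph{group} is a sequence of consecutive greedy phrases.
A group \emph{spends} $(A,B)$ if it has boundaries $u,v,w$ such that, for some integers $x,m,y$,
\[
A=T(x..m],\qquad B=T(m..y],\qquad x\le u<v\le m<w\le y.
\]

\begin{lemma}\label{lem:token}
Two groups without a common phrase cannot spend the same token.
\end{lemma}
\begin{proof}
Suppose they do, and use primed letters for the later group.
We may assume that $(u',v']$ is a single phrase.
The string $T(u'..x'+w-x]$ has an occurrence ending at $w\le u'$.
However, $x'+w-x>m'\ge v'$, which contradicts (G1).
\end{proof}

\subsection*{(1)~Changes of level}
A \emph{plateau} is a maximal non-empty set of greedy boundaries that belong to the same optimal phrase and have the same level.

\begin{lemma}\label{lem:contexts}
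For every range $I$ there is a set of at most $\sum_F\omega_I(|F|)$ strings, where $F$ runs over the optimal phrases, with the following property.
For every optimal boundary $e\ge 2^{i_0}$, the set contains $T(y-2^{i_2}..y]$ for some $y\in(e-2^{i_0},e]$.
\end{lemma}
\begin{proof}
Call an optimal phrase \emph{long} if its length is at least $2^{i_2+1}$, and \emph{short} otherwise.
Define $\rep(y)$ as follows: while $y$ is the right end of a long phrase, replace $y$ by the right end of its source.
This preserves the $2^{i_2+1}$ letters before $y$.
Letting $\rep(y-1)$ be the parent of $y$ gives a tree on $[0..n]$ with root $0$.

Let $y_0=\rep(e),y_1,y_2,\ldots$ be the path to the root, and let $j<2^{i_0}$.
By induction on $j$, the $2^{i_2+1}-j$ letters before $y_j$ equal those before $e-j$.
In particular, $y_j>0$.
Also by induction, $y_j\in(s',e']$ and $e'-y_j\le j$ for some short phrase $(s',e']$.
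So, over all $e$, at most $\sum_{F\text{ short}}\min\{|F|,2^{i_0}\}$ positions occur as $y_j$.
Classify them by their depth modulo $2^{i_0}$, and choose a smallest class.
It meets every path $y_0,\ldots,y_{2^{i_0}-1}$.
We take the strings of length $2^{i_2}$ that end at its positions.
\end{proof}

\begin{lemma}\label{lem:plateau}
There are $O(kL^2)$ plateaus.
\end{lemma}
\begin{proof}
Turn each string of Lemma~\ref{lem:contexts} into a token by splitting off its last $2^{i_1}$ letters.
By~\eqref{eq:omega}, all ranges together give $O(kL)$ tokens.

Take $2L+2$ consecutive plateaus in an optimal phrase $(s,e]$.
Some range has at least three of their levels in its upper half and at least one in its lower half.
Otherwise, induction on $j$ would show that a dyadic interval of length $2^j$ contains at most $2j+1$ of the levels.
For this range, the plateaus contain boundaries $u<v$ with levels in $[i_1+1,i_2)$ and a boundary $w$ with level in $[i_0,i_1)$.
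Every $y\in(e-2^{i_0},e]$ satisfies
\[
y-2^{i_2}\le u<v\le y-2^{i_1}<w\le y.
\]
Thus the group spanned by these plateaus spends one of our tokens.
Divide the plateaus of each optimal phrase into batches of $2L+2$ and one remainder.
By Lemma~\ref{lem:token}, there are $O(kL)$ batches, and the claim follows.
\end{proof}

A greedy phrase is \emph{flat} if both its ends lie in one plateau, of level $h$ say, and its length $\ell$ is less than $2^{h-3}$.
At most nine phrases starting in a plateau are not flat.
Hence only $O(kL^2)$ phrases are not flat.

The \emph{class} of a flat phrase is the smallest range that contains both $\lfloor\log\ell\rfloor$ and $h-3$.
If $(u,v]$ has class $I$ and lies in the optimal phrase $(s,e]$, then
\begin{equation}\label{eq:class}
2^{i_0}\le v-u<2^{i_1},\qquad 2^{i_1+3}\le e-v<e-u<2^{i_2+3}.
\end{equation}
The classes that occur in one plateau are nested, so there are at most $L$ of them.

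\subsection*{(2)~A forest for each class}
A flat phrase is short although the text after it is repeated for a long distance.
We use this to map the flat phrases of one class to paths in a forest with few relevant nodes.
Fix a range $I$, and put
\[
\lambda=2^{i_0},\qquad M=2^{i_1+2},\qquad H=2^{i_2+4}.
\]
A position $x$ that belongs to the optimal phrase $(s,e]$ is \emph{regular} if $M\le e-x\le H$ and some greedy phrase $(u,v]$, called a \emph{witness}, satisfies $x\le u<v<x+M$.
An \emph{image} of $x$ is a position $p$ with $T(p..p+e-x]=T(x..e]$ and $p+e-x\le s$.
The source of $(s,e]$ provides an image.

For any position $p\le n-M$, we make the following definitions.
\begin{itemize}
\item $\nxt(p)$ is the first greedy boundary at or after $p+M$.
\item $Z(p)=T(p..\min\{\nxt(p)-1,\,p+H\}]$.
\item $\stp(p)$ is the smaller of the last greedy boundary and the last optimal boundary strictly before $\nxt(p)$.
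\item $\lnd(p)$ is obtained by repeatedly replacing $p$ with the starting position of the leftmost occurrence of $Z(p)$, until $p$ no longer changes.
\end{itemize}
A \emph{mark} is an optimal boundary, or the last greedy boundary strictly before an optimal boundary.
There are at most $2k+1$ marks, and $\stp(p)$ is always a mark.
For a mark $\mu$, let $\rho(\mu)$ be the least $r\ge1$ such that the leftmost occurrence of some non-empty substring of $T$ lies between $\mu-r$ and $\mu+r$.
Neither the marks nor $\rho$ depend on $I$.

\begin{lemma}\label{lem:image}
Let $p$ be an image of a regular position $x$, and let $(u,v]$ be any witness of $x$.
\begin{enumerate}
\item[(a)] $\nxt(p)>p+e-x$ and $\stp(p)\le p+v-x<p+M$.
\item[(b)] If $\stp(p)\le p$, then $\lnd(p)\le p-M$.
\item[(c)] $q=\lnd(p)$ is an image of $x$ with $q<\stp(q)$ and $\rho(\stp(q))\le H$.
\end{enumerate}
\end{lemma}
\begin{proof}
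Since $p+e-x\le s\le u$, (G1) shows that no greedy boundary lies in $(p+v-x,\,p+e-x]$.
This interval contains $p+M$, which gives (a).
It follows that $|Z(p)|\ge e-x\ge M$.
Hence every replacement in the definition of $\lnd$ leads to another image of $x$.

Suppose that $\stp(p)\le p$.
Then $Z(p)$ lies inside one greedy or one optimal phrase and avoids its last letter.
By (G2), or by the source of the optimal phrase, $Z(p)$ has an occurrence ending at or before $p$.
This gives (b).

As $\lnd(q)=q$, (b) implies $q<\stp(q)$, and (a) implies $\stp(q)<q+M$.
The occurrence of $Z(q)$ at $q$ is leftmost and lies within distance $H$ of $\stp(q)$.
This gives (c).
\end{proof}

Let $x_0,x_1,\ldots$ be consecutive regular positions in one optimal phrase.
A \emph{trace} of them is a sequence $p_0,p_1,\ldots$ in which $p_0=\lnd(p)$ for some image $p$ of $x_0$, and
\[
p_{j+1}=\begin{cases}
p_j+1 & \text{if } p_j+1<\stp(p_j),\\
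\lnd(p_j+1) & \text{otherwise.}
\end{cases}
\]
Let $\mathcal{G}_I$ be the directed graph formed by all traces.
A node $p$ of $\mathcal{G}_I$ is \emph{heavy} if $\stp(p)-p\le2\lambda$.

\begin{lemma}\label{lem:forest}
In a trace, $p_j$ is an image of $x_j$, $p_j<\stp(p_j)$, and $\rho(\stp(p_j))\le H$.
A step of the first kind preserves $\stp$.
Moreover, $\mathcal{G}_I$ is a forest whose edges point towards the roots.
\end{lemma}
\begin{proof}
The claims on $p_0$ are Lemma~\ref{lem:image}(c).
If they hold for $p_j$, then $p_j+1$ is an image of $x_{j+1}$.
Lemma~\ref{lem:image}(a) gives $\nxt(p_j)>p_j+M$, so $p_j$ and $p_j+1$ have the same values of $\nxt$ and $\stp$.
This settles a step of the first kind.

For a step of the second kind, the claims follow from Lemma~\ref{lem:image}(c).
Here $\stp(p_j+1)=\stp(p_j)=p_j+1$, so parts (a) and (b) give $\stp(p_{j+1})<p_{j+1}+M\le\stp(p_j)$.

Thus the pair $(-\stp(p),p)$ increases lexicographically along every edge, and there is no cycle.
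The successor of a node depends only on that node, so $\mathcal{G}_I$ is a forest.
\end{proof}

Let $N_I=\sum_F\omega_I(|F|)+\sum_\mu\omega_I(\rho(\mu))$, where $F$ runs over the optimal phrases and $\mu$ over the marks.
By~\eqref{eq:omega}, $\sum_I N_I\in O(kL)$.

\begin{lemma}\label{lem:heavy}
$\mathcal{G}_I$ has $O(\lambda N_I)$ heavy nodes.
\end{lemma}
\begin{proof}
Let $p$ be heavy and let $\mu=\stp(p)$, so that $\rho(\mu)\le H$.
For each such $\mu$, at most $\min\{\rho(\mu),2\lambda\}$ heavy nodes satisfy $\mu-p<\rho(\mu)$.
These number $O(\lambda N_I)$ in total.

For the other heavy nodes, $p\le\mu-\rho(\mu)$ and $\mu+\rho(\mu)\le p+4\lambda$.
Hence $Y=T(p..p+4\lambda]$ has its leftmost occurrence at $p$, and $Y$ determines $p$.
It remains to count the strings $Y$.

Since $p$ is an image of a regular position and $4\lambda\le M$, there is an occurrence $Y=T(x..x+4\lambda]$ with an optimal boundary in $[x+4\lambda,x+H]$.
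Take the smallest $x$ with this property.
Let $F=(s,e]$ be the optimal phrase containing the last letter of this occurrence, so that $e\le x+H$.
If $s\le x$, the source of $F$ would give a smaller $x$.
Thus $x<s$.
It follows that $|F|<H$ and that $Y$ ends at one of the first $\min\{|F|,4\lambda\}$ letters of $F$.
This leaves $O(\lambda N_I)$ possibilities.
\end{proof}

\subsection*{(3)~Changes of class}
A flat phrase $(v,w]$ of class $I$ is a \emph{rise} if the preceding phrase $(u,v]$ is flat and shorter than $\lambda=2^{i_0}$.

\begin{lemma}\label{lem:rise}
There are $O(kL)$ rises.
\end{lemma}
\begin{proof}
Let the rise lie in the optimal phrase $(s,e]$.
Suppose first that $v-s<2\lambda$.
Then $e-v>(e-s)/2$ by~\eqref{eq:class}, which leaves two plateaus for $v$.
Each has at most $L$ classes, and at most two phrases of class $I$ start in $[s,s+2\lambda)$.
So there are $O(kL)$ such rises.

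Otherwise, the $\lambda$ positions $x\in[v-2\lambda,v-\lambda)$ are regular with witness $(u,v]$.
A trace of them has $\lambda$ distinct nodes by Lemma~\ref{lem:forest}, and all are heavy by Lemma~\ref{lem:image}(a).
Each of these positions satisfies
\[
x\le u<v\le x+2\lambda<w\le x+M.
\]
Therefore, for every node $p$ of the trace, the two phrases spend the token
\[
\bigl(T(p..p+2\lambda],\ T(p+2\lambda..p+M]\bigr).
\]
Two rises of the same class are never adjacent.
By Lemma~\ref{lem:token}, their traces are then disjoint.
Lemma~\ref{lem:heavy} leaves $O(N_I)$ such rises of class $I$, and $O(kL)$ in total.
\end{proof}

A \emph{run} is a maximal sequence of consecutive flat phrases of the same class.

\begin{corollary}\label{cor:runs}
There are $O(kL^3)$ runs.
\end{corollary}
\begin{proof}
Remove the phrases that are not flat, and cut before each rise.
This leaves $O(kL^2)$ sequences, each within one plateau.
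If a flat phrase has a strictly smaller class than its flat predecessor, it is a rise.
So the class can only grow along a sequence, and each sequence meets at most $L$ runs.
\end{proof}

\subsection*{(4)~Long runs}
Let $R=4^5$.
We show that every $2R+1$ consecutive phrases of a run spend a token from a small set.

\begin{lemma}\label{lem:stab}
There is a set of $O(N_IL^2)$ triples of nodes of $\mathcal{G}_I$ with the following property.
Suppose that a directed path is divided into $R$ consecutive parts, each with at least $\lambda$ heavy nodes.
Then the set contains a triple $(p,q,r)$ whose nodes lie in parts $j_p,j_q,j_r$ with $j_p+2\le j_q<j_r$.
\end{lemma}
\begin{proof}
Classify the heavy nodes by their number of heavy ancestors modulo $\lambda$, and keep a smallest class.
It has $W\in O(N_I)$ nodes by Lemma~\ref{lem:heavy}, and it meets every part.
In this proof, nodes, depths, and distances refer to the forest that the ancestor relation induces on this class.

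Let $t_0=0$, $t_{i+1}=\lfloor3t_i/2\rfloor+1$, and $s_i=2^{t_i}$.
Let $J\in O(L)$ be the first index with $s_J>n+1$.
Choose an integer $\sigma\in[0,s_J)$ uniformly at random.
The \emph{rank} of a node of depth $d$ is the largest $i\le J$ such that $s_i$ divides $d+\sigma$.
In expectation, $W/s_i$ nodes have rank at least $i$.
We take the following triples $(p,q,r)$, with $p,q,r$ in this order on a directed path.
\begin{enumerate}
\item For $i<J$: all three nodes have rank $i$, and $r$ is at distance less than $s_{i+1}$ from $p$.
The expected number is at most $(W/s_i)(s_{i+1}/s_i)^2\le4W$ for each $i$.
\item For $i,i'\le J$: $p$ has rank at least $i$, $r$ is at distance at most $s_i$ from $p$, and $q$ is the last node of rank at least $i'$ strictly between them.
The expected number is at most $W$ for each $(i,i')$.
\item For $i,i'\le J$: $p$ is arbitrary, and $q$ and $r$ are the first nodes after $p$ of rank at least $i'$ and at least $i$, respectively.
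The number is at most $W$ for each $(i,i')$.
\end{enumerate}
Fix a $\sigma$ for which there are $O(WL^2)$ triples.

Label each part by the largest rank in it.
Starting with the interval of all $R$ parts, repeat the following step five times.
If four parts of the current interval have its maximum label, then the first, third, and fourth of them contain a triple of Type~1, and we are done.
Otherwise, delete the at most three parts with the maximum label, and keep a longest remaining interval.
Record a deleted part that is adjacent to the kept interval.

After five steps, some part $Q$ remains.
The label of each recorded part exceeds the label of $Q$ and of all parts between the two.
Three recorded parts lie on the same side of $Q$.
If they precede $Q$, there is a triple of Type~2 in the first of them, the third of them, and $Q$.
If they follow $Q$, there is a triple of Type~3 in $Q$, the second of them, and the third of them.
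\end{proof}

\begin{lemma}\label{lem:groups}
The runs of class $I$ contain $O(N_IL^2)$ pairwise disjoint groups of $2R+1$ phrases.
\end{lemma}
\begin{proof}
Let $u_0<\dots<u_{2R+1}$ be the boundaries of such a group.
By~\eqref{eq:class}, every position in $[u_j,u_{j+1})$ with $j<2R$ is regular with witness $(u_{j+1},u_{j+2}]$.
Take a trace of $[u_0,u_{2R})$, and divide it into $R$ parts according to the intervals $[u_j,u_{j+2})$ with $j$ even.

We claim that each part has $\lambda$ heavy nodes.
By Lemma~\ref{lem:forest}, the value $\stp(p)-p$ is positive, and it decreases by one in each step unless it equals $1$.
At the position $x=u_{j+1}-1$, it is at most $u_{j+2}-x$ by Lemma~\ref{lem:image}(a).
So it equals $1$ at some position in $[u_{j+1}-1,u_{j+2})$.
It is then at most $\lambda$ at that position and the $\lambda-1$ preceding ones.
These lie in the part because $u_{j+1}-u_j\ge\lambda$, which proves the claim.

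Let $(p,q,r)$ be the triple given by Lemma~\ref{lem:stab}, and let $d$ and $d'$ be the distances in $\mathcal{G}_I$ from $p$ to $q$ and to $r$.
Let $x$ be the position corresponding to $p$.
A whole part lies between $x$ and $x+d$, and the part of $r$ starts at a greedy boundary in $(x+d,x+d']$.
Since $p$ is an image of $x$, the group spends $(T(p..p+d],\,T(p+d..p+d'])$.
This token depends only on the triple, so Lemma~\ref{lem:token} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Divide each run into groups of $2R+1$ phrases and a remainder of at most $2R$ phrases.
There are $\sum_I O(N_IL^2)=O(kL^3)$ groups by Lemma~\ref{lem:groups}, and $O(kL^3)$ remainders by Corollary~\ref{cor:runs}.
Adding the $O(kL^2)$ phrases that are not flat gives $\ze(T)\in O(kL^3)$.
\end{proof}

\section{Lower bound for the approximation ratio}

\begin{theorem}\label{thm:lower}
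For every sufficiently large $n$, there is a string $T\in\{a,b,\#\}^n$ with $\zo(T)\in O(\log n)$ and $\ze(T)\in\Omega(\log n\log\log n)$.
Hence $\AR(n)\in\Omega(\log\log n)$.
\end{theorem}

Let $k$ be a power of two, $m=2k+2$, and $K=4k+5$.
For $1\le t\le k$, let $p_t=k-\mathrm{rev}(t-1)$, where $\mathrm{rev}$ reverses a binary representation with $\log k$ bits, and let $d_t=2p_t+1$.
Define
\[
S_0=[2..m],\qquad S_t=S_{t-1}\setminus\{d_t\},\qquad R_t=P(S_t).
\]
Every $S_t$ contains all even numbers in $[2..m]$.
By Lemma~\ref{lem:signif}, every $R_t$ is a proper prefix of $W=B_{m+1}$.
The text consists of $K$ \emph{items} $U_1,\ldots,U_K$ of three types, in this order:
\begin{enumerate}
\item[(1)] the blocks $B_1,\ldots,B_{m+1}$;
\item[(2)] $k+1$ further copies of $W$;
\item[(3)] the \emph{rows} $R_0,\ldots,R_k$.
\end{enumerate}
We choose the largest $k$ with $K(3^{m+1}+K)\le n$, so that $k\in\Theta(\log n)$, and put
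\[
T=\#^{q}\,U_1\,\#^{K-1}\,U_2\,\#^{K-2}\cdots\#\,U_K,
\]
where $q\ge K$ makes the length $n$.
A good parsing uses the copies of $W$ to prepare the rows in reverse order.
The greedy parsing passes over each copy with a single phrase.

\subsection*{A small parsing}

\begin{lemma}\label{lem:small}
$\zo(T)\in O(k)$.
\end{lemma}
\begin{proof}
The prefix $\#^q$ takes $O(\log n)$ phrases by doubling, and every later separator is a suffix of it.
We parse $B_1$ into letters, and $B_{j+1}$ as $B_j,B_j,C_j$ for $j\ge1$.

In the successive items of Type~(2), we place a boundary after the prefixes $R_k,R_{k-1},\ldots,R_0$, respectively.
The rest of each item is a suffix of $W$ and takes one phrase.
The prefix $R_k$ is parsed into its $k+1$ blocks.
Now suppose that $R_t$ has been prepared.
Write $R_t=UV$ and $R_{t-1}=UB_{d_t}V$, where $V=P(S_t\cap[2..d_t-1])$.
By Lemma~\ref{lem:signif}, $B_{d_t}=VV'$ for some non-empty $V'$.
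Hence
\[
R_{t-1}=R_t\cdot V'\cdot V.
\]
These are three admissible phrases, since $V'$ is a suffix of the item $B_{d_t}$ and $V$ is a suffix of $R_t$.

After this, every row takes one phrase.
\end{proof}

\subsection*{Greedy parsing of $T$}

\begin{lemma}\label{lem:items}
Every item ends at a greedy boundary.
For each item other than $U_1$, one phrase consists of the preceding separator and a prefix $Y$ of the item.
This $Y$ is the longest prefix of the item that is also a prefix of an earlier item ending at a boundary.
\end{lemma}
\begin{proof}
The item $U_1=aab$ is parsed into letters.
We continue by induction on the phrases, maintaining that no boundary after $U_1$ directly follows a $\#$.

Suppose that a phrase contains $a\#$ or $b\#$.
Then so does its source.
As the source ends at a boundary, it contains a whole separator and a letter on each side of it.
This string occurs only once in $T$, a contradiction.
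So every item ends at a boundary.

A phrase that starts with a separator $\#^i$ can be at least as long as $\#^ia$, and so it ends in the next item.
Its source consists of $\#^i$ and a prefix of an earlier item ending at a boundary.
Conversely, every such prefix is preceded by $\#^i$, because earlier separators are longer.
\end{proof}

Consider an item $B_{j+1}$ of Type~(1) with $j\ge1$.
Its first phrase ends after $B_j$.
So far, no substring without $\#$ is longer than $B_j$, and thus the next two phrases are $B_j$ and $C_j$.
Each item of Type~(2) forms one phrase with its separator.
Consequently, before the rows, every non-empty prefix of an item that ends at a boundary has the form $B_j$ or $B_jB_j$.

We say that row $t$ has a \emph{cut} at $i\in S_t$ if a greedy boundary directly follows its block $B_i$.
From now on, we ignore the separator in the first phrase of a row.

\begin{lemma}\label{lem:rows}
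Every phrase in row $t$ consists of whole blocks of that row, and so equals $P(S_t\cap[i..j])$ for some $i,j\in S_t$.
If $i<j$, then some row $t'<t$ has a cut at $i$ and satisfies $S_{t'}\cap[i..j]=S_t\cap[i..j]$.
\end{lemma}
\begin{proof}
We use induction on the phrases.
Let the phrase $Y$ start at block $B_j$ of row $t$.
By Lemma~\ref{lem:items}, $Y$ is a prefix of $Q=P(S_t\cap[2..j])$.
By Lemma~\ref{lem:signif}, $Q$ is a prefix of $X$ and $|Q|<2|B_j|$.
The block $B_j$ is an earlier item, so $|Y|\ge|B_j|$.
If equality holds, we are done.

Assume that $|B_j|<|Y|<2|B_j|$.
By the induction hypothesis, the source of $Y$ is a suffix of a product of blocks.
Lemma~\ref{lem:signif} shows that $Y$ consists of the last blocks of this product.
No string $B_l$ or $B_lB_l$ has length strictly between $|B_j|$ and $2|B_j|$.
Hence the source ends at a cut $i$ of some row $t'$, and its length forces $Y=P(S_{t'}\cap[i..j])$ with $i<j$.
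The cuts made so far in row $t$ are larger than $j$, so $t'<t$ and $S_{t'}\supseteq S_t$.

If some $d\in[i..j]$ belonged to $S_{t'}\setminus S_t$, then
\[
|Y|-|Q|\ge|B_d|-\sum_{l<i}|B_l|>0,
\]
which is impossible.
So the two sets agree on $[i..j]$.
\end{proof}

We can now apply the charging argument of Bille et al.~\cite{Bille26} to the indices of the blocks.

\begin{lemma}\label{lem:charge}
$\ze(T)\ge(k/2)\log k$.
\end{lemma}
\begin{proof}
Row $t\ge1$ has a cut at $d_t+1$.
Otherwise one phrase would contain its blocks $B_{d_t+1}$ and $B_{d_t-1}$, and Lemma~\ref{lem:rows} would give an earlier row without $d_t$.

Take a complete binary tree with leaves $1,\ldots,k$, and assign the indices $2p+1$ and $2p+2$ to leaf $p$.
An internal node has an \emph{upper} and a \emph{lower} half of indices.
By the bit-reversal order, the indices $d_t$ below this node alternate between the two halves as $t$ grows, starting with the upper one.
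Match them into consecutive pairs $s<t$, with $d_s$ in the upper half and $d_t$ in the lower half.
The intervals $[s..t]$ of one node are disjoint, and the tree has $(k/2)\log k$ pairs in total.

Fix a node and one of its pairs.
Let $i$ be the largest index of the lower half at which one of the rows $s,\ldots,t$ has a cut.
It exists because of the cut at $d_t+1$.
Let $r$ be the first of these rows with a cut at $i$.
We charge the pair to the phrase $P(S_r\cap[i..j])$ that ends at this cut.

If $j>d_s$, then Lemma~\ref{lem:rows} gives a row $r'<r$ with a cut at $i$ and with $d_s\notin S_{r'}$.
This means $r'\ge s$, contrary to the choice of $r$.
Since $d_s\notin S_r$, we obtain $j<d_s$.
The preceding cut of row $r$ is therefore at an index $j'$ with $i<j'\le d_s+1$.
By the maximality of $i$, the index $j'$ lies in the upper half.

Thus the charged phrase determines the node, as the lowest common ancestor of the leaves of $i$ and $j'$.
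Its row then determines the pair.
No phrase is charged twice.
\end{proof}

Since $k\in\Theta(\log n)$, Lemmas~\ref{lem:small} and~\ref{lem:charge} prove Theorem~\ref{thm:lower}.

\end{document}
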